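# Arbitrary gates on a whole powder of molecular spin qudits at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract:** Zero-field splitting lets a high-spin molecule act as a qudit, but the splitting depends on orientation and vanishes along some directions. Control has therefore relied on selecting or aligning molecules. Here we prove that neither is necessary in the high-field model. For every spin $S\ge1$, one frequency sweep of bounded amplitude, combined with echoes, implements any gate throughout a randomly oriented sample and tolerates microwave inhomogeneity. Molecules of negative splitting perform the time-reversed gate, which is unavoidable. In time $T$ the mean infidelity is of order $1/T$, or $(\ln T)/T$ for a fully rhombic tensor. No control has a better order unless the gate is a spin rotation. For the basic population transfer of a qutrit with hard pulses, we also determine the exact leading constant. The work is theoretical and reports no experiments or simulations.

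## Introduction

A molecule with $S>1/2$ offers several levels for quantum information processing, provided that its zero-field splitting (ZFS) separates the transitions. Wang et al. demonstrated this with the photoexcited triplet of C$_{70}$ in a frozen solution.[1] They prepared two qutrit superpositions, with fidelities 0.766 and 0.890, and observed their phase interference. Their pulses addressed only the molecules with $D_{zz}\approx60$ MHz, and they attributed the errors to pulse imperfections and microwave inhomogeneity. Later experiments reduced the orientational spread by alignment[2] or by using a single crystal, in which a refocused qutrit Fourier transform reached fidelities of at least 0.96.[3]

Several theories treat parts of the powder problem. In spin-1 NMR, broadband sequences create quadrupolar order over a range of splittings.[4] Keller and Hossain study orientation-indexed adiabatic inversion, and point out that only rotations remain when the splitting vanishes.[5] Ensemble control compensates for uncertain amplitudes and detunings in qubits[6] and atomic qudits.[7] Chirped pulses permute the populations of a ladder,[8] also when its frequencies are uncertain, if the range of the addressed transition is disjoint from the others.[9] That condition fails in a powder, where the ranges overlap and the gaps close. To our knowledge, no earlier work gives arbitrary gates on a whole powder or their best possible error.

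Herein we obtain three results. (I) Any gate, for any $S\ge1$, can be implemented across the powder at any fixed microwave amplitude. (II) The error of this construction has the optimal order in the duration. (III) For the qutrit transfer $|0\rangle\to|+\rangle$, the least error is given by an exact variational formula, whose asymptotics we solve.

Several ingredients are borrowed. Our sweep ends with an adiabatic demagnetization,[10] and a phase jump between adiabatic passages is the principle of BIR-4 pulses.[11] Running a passage in half the time to cancel its phase appears in ref. [12], and refocusing by cycling levels in refs. [3,13]. The new steps are a schedule that works on all scales of splitting at once, and echoes built from that sweep alone, without any selective pulse.

## Results

**Energy levels.** We use the secular high-field Hamiltonian with isotropic $g$, set $\hbar=1$, and neglect relaxation:

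$$H=dS_z^2+\delta(t)S_z+\lambda\,[u_x(t)S_x+u_y(t)S_y],\qquad d=\tfrac32D_{zz}. \tag{1}$$

The frame follows the microwave phase. Thus $\delta$ is a frequency offset, and a phase jump gives the instantaneous rotation $R(\varphi)=e^{-i\varphi S_z}$. The unknown static factor $\lambda\in[\lambda_1,\lambda_2]$, with $\lambda_1>0$, describes microwave inhomogeneity. We write $U(d)$ for the propagator and $n=2S+1$.

Let $d_1\ge d_2\ge d_3$ be the principal values of $\frac32\mathbf D$, and let $\rho(d)$ be the density of $d$ for random orientations. With the usual ZFS parameters,

$$\Delta:=\max|d|=|D|,\qquad |d_2|=\tfrac12(|D|-3|E|).$$

For C$_{70}$,[1] $\Delta/2\pi=152$ MHz and $|d_2|/2\pi\approx0.4$ MHz, so the tensor is almost fully rhombic.

**Time reversal.** The antiunitary time reversal $\Theta$ changes the sign of $\mathbf S$ and maps $|m\rangle$ to $\pm|{-m}\rangle$. Since it also changes the sign of $i$, every control obeys

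$$U(-d)=\Theta\,U(d)\,\Theta^{-1}. \tag{2}$$

We therefore define the target as $G_d=G$ for $d>0$ and $G_d=\Theta G\Theta^{-1}$ for $d<0$, and likewise for states. A molecule at $-d$ then gives the same probabilities as one at $d$, in the basis $\Theta|m\rangle$. Corresponding transitions of the two molecules also have the same frequency.

This convention cannot be avoided. The state $\psi_2=(|+\rangle+|0\rangle+|-\rangle)/\sqrt3$ of ref. [1] has $|\langle\psi_2|\Theta\psi_2\rangle|=1/3$. Starting from $|0\rangle$, the fidelities with $\psi_2$ itself at $d$ and $-d$ therefore sum to at most $4/3$.

**The sweep.** Fix an amplitude $\Omega>0$ and a time $T_s\ge1/\Omega$, and put $t_0=T_s^{3/4}\Omega^{-1/4}$. The sweep has $u_y=0$ and

$$(\delta,u_x)=\begin{cases}\big(2S\Delta(1-t/t_0),\ \Omega t/t_0\big),&0\le t\le t_0,\\[2pt] \big(0,\ T_s^3/t^4\big),&t_0\le t\le T_s.\end{cases} \tag{3}$$

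A molecule is hardest to steer when $u_x$ passes through $d$. At that moment the adiabaticity parameter is $|\dot u_x|/u_x^2=4(dT_s)^{-3/4}$.

Let $N$ be the propagator of the sweep, and $N_h$ that of the same path at twice the speed. Because $H$ is real and symmetric, playing a sweep backwards gives its transpose. Let $\mu_0\le\mu_1\le\dots\le\mu_{2S}$ list the $n$ values of $|m|$.

**Lemma 1.** *For $0<d\le\Delta$ and $\lambda\in[\lambda_1,\lambda_2]$,*

$$\|N-W\Lambda\|+\|N_h-W\Lambda^{1/2}\|\le C\,(dT_s)^{-3/4}. \tag{4}$$

*Here $\Lambda$ is the diagonal matrix of dynamical phase factors, and $\Lambda^{1/2}$ has half those phases. The real orthogonal matrix $W$ is independent of $d$, $\lambda$ and $T_s$. Up to sign, it maps $|j-S\rangle$ to one of $(|\mu_j\rangle\pm|{-\mu_j}\rangle)/\sqrt2$, or to $|0\rangle$ if $\mu_j=0$.*

Throughout, $C$ and $c$ are positive constants depending only on $S$, $\Omega/\Delta$, $\lambda_1$ and $\lambda_2$. The proofs are in Methods.

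We write $V\simeq V'$ if a sequence $V$ equals $V'$ up to a global phase once each sweep is replaced by its ideal form in (4). The true error is at most the number of sweeps times the right side of (4).

**Selective rotations of the qutrit.** For $S=1$, put $|B\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|A\rangle=(|+\rangle-|-\rangle)/\sqrt2$. Then

$$W|+\rangle=|B\rangle,\qquad W|0\rangle=-|A\rangle,\qquad W|-\rangle=-|0\rangle. \tag{5}$$

It remains to remove $\Lambda$, which differs from molecule to molecule. Let $X$ exchange $|m\rangle$ and $|{-m}\rangle$. Reversing the sign of $\delta$ gives the sweep $\bar N=XNX$. Define

$$Q=\bar N^{T}R(\pi/2)\,N,\qquad Q_h=\bar N^{T}R(\pi/2)\,N_h .$$

By (5), $W^TXR(\pi/2)W$ sends $|+\rangle$ to $-i|0\rangle$, sends $|0\rangle$ to $i|+\rangle$, and fixes $|-\rangle$. Hence the ideal $Q$ cycles $|+\rangle\to|0\rangle\to|-\rangle\to|+\rangle$ with unknown phases. Its cube is a scalar, whatever those phases are. Since $Q_h\simeq Q\Lambda^{-1/2}$, seven sweeps give

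$$\mathcal W:=N_h\,Q\,Q\,Q_h\simeq W\Lambda^{1/2}Q^3\Lambda^{-1/2}\simeq W.$$

Using (5) again,

$$\mathcal W^{T}R(-\theta/2)\,\mathcal W\simeq\exp\!\Big[-\tfrac{i\theta}{2}\big(|+\rangle\langle0|+|0\rangle\langle+|\big)\Big]. \tag{6}$$

This is a transition-selective pulse that does not depend on $d>0$ or on $\lambda$. Conjugation by $R(\varphi)$ sets its phase. Reversing the signs of $\delta$ and of all phase jumps addresses the other transition.

The preparation, tomography and interference pulses of ref. [1] can thus be replaced one by one with pulses that act on the whole sample. Any qutrit gate needs at most five of them. Three Givens rotations reduce the gate to a diagonal one, which two $\pi$ rotations and one $R(\varphi)$ supply.

**Arbitrary gates and the optimal rate.** For larger spins the echoes are more involved, but the same sweep suffices.

**Theorem 1.** *Let $S\ge1$. For every $G\in U(n)$ and $T>0$ there is a control of duration at most $T$, with amplitude at most $\Omega$ and $|\delta|\le2S\Delta$, such that*

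$$\min_\chi\|U(d)-e^{i\chi}G_d\|\le C\,(|d|T)^{-3/4}$$

*for all $0<|d|\le\Delta$ and $\lambda\in[\lambda_1,\lambda_2]$.*

Let $F(U,G)=|\mathrm{Tr}\,G^\dagger U|^2/n^2$. Denote by $\varepsilon$ the average of $1-F(U(d),G_d)$ over orientations and over any distribution of $\lambda$ in its range. Let $h$ be the minimum of $\sqrt{1-F(V,G)}$ over spin rotations $V$. It vanishes only if $G$ is a rotation up to phase.

**Theorem 2.** *For $\Delta T\ge4$, put*

$$M(T)=\frac1{\Delta T}\,\ln\frac{e\Delta}{|d_2|+1/T}. \tag{7}$$

*The control of Theorem 1 has $\varepsilon\le C\,M(T)$. Every control of duration at most $T$, of any amplitude, has $\varepsilon\ge c\,h^3M(T)$. The same bounds hold for preparing one pure state from another, with $F$ the state fidelity in the definitions of $\varepsilon$ and $h$.*

The constants do not depend on the rhombicity. Equation (7) therefore also describes the crossover from $(\ln T)/T$ to $1/T$, at $T\sim1/|d_2|$. The quantity $M(T)$ is comparable to the fraction of molecules with $|d|\le1/T$.

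**The sharp constant.** Now take $S=1$ and $\lambda=1$, and allow hard pulses, meaning instantaneous rotations about any axis. Let $\varepsilon_+(T)$ be the infimum of the mean infidelity of $|0\rangle\to|+\rangle$ over all controls of duration at most $T$. For $d<0$ the target is $|-\rangle$.

**Theorem 3.** *We have*

$$\varepsilon_+(T)=\inf_y\ \tfrac12\int\big[1-y(|d|)\big]\rho(d)\,\mathrm dd, \tag{8}$$

*where $y$ ranges over odd entire functions of exponential type at most $T$ with $-1\le y\le1$ on the real line. As $T\to\infty$,*

$$\varepsilon_+(T)=(2\kappa+o(1))\,\frac{\rho_0}{T},\qquad \kappa=\frac2\pi\int_0^\infty\frac{\mathrm dt}{I_0(t)^2}\approx0.87. \tag{9}$$

*Here $I_0$ is the modified Bessel function, $\rho_0=\rho(0)$ if $d_2\neq0$, and $\rho_0=\ln(\Delta T)/(2\pi\Delta)$ if $d_2=0$.*

For the C$_{70}$ parameters, the leading term is roughly $2\ \mathrm{ns}/T$. In the proof, $y(d)$ is the polarization created from $|0\rangle$. Theorem 3 thus also describes the best possible conversion between quadrupolar and Zeeman order, the aim of the sequences in ref. [4].

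## Discussion

Ref. [1] established control of qutrit states in a selected portion of a frozen solution. Within model (1), we have extended this to all gates, all spins $S\ge1$ and a fraction of the sample tending to one. The construction tolerates microwave inhomogeneity, and its error has the best possible order. The limit is set by the molecules whose splitting is too small to resolve in time $T$.

These are results about the model, and they do not predict an improved measured fidelity. The constant $C$ is not optimized. A general qutrit gate uses up to 70 sweeps, and we have not shown that these fit within the 9.4 μs coherence time of C$_{70}$.

Model (1) also omits $g$-strain, hyperfine fields, higher-rank ZFS terms and second-order shifts. The last are of order $D^2/\nu_0\approx2.5$ MHz for C$_{70}$ at X band. An unknown offset $\delta_0S_z$ adds at most $S|\delta_0|T$ to the bound in Theorem 1. It leaves the lower bound of Theorem 2 unchanged, and in the sequences of Theorem 3 it can be refocused exactly by $\pi$ pulses within each delay. Sharp constants for general gates, and at bounded amplitude, remain open.

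## Methods

**Proof of Lemma 1.** The spectrum of $H$ is simple along the sweep. For $u_x>0$, $H$ is tridiagonal with nonzero off-diagonal entries. At $t=0$, successive levels differ by $d(2m+1)+2S\Delta\ge\Delta$.

Let $O(t)$ be the continuous real orthogonal matrix of eigenvectors with $O(0)=1$, and let $E_j$ be the eigenvalues. Put $K=O^T\dot O$ and $\Phi=\mathrm{diag}\,e^{-i\int_0^tE_j}$. Then $Z=\Phi^{-1}O^TU$ satisfies $\dot Z=-\Phi^{-1}K\Phi Z$ and $Z(0)=1$.

Define $Y_{jl}=K_{jl}/[i(E_j-E_l)]$ for $j\ne l$, and $Y_{jj}=0$. Since $K_{jj}=0$,

$$\Phi^{-1}K\Phi=\frac{\mathrm d}{\mathrm dt}(\Phi^{-1}Y\Phi)-\Phi^{-1}\dot Y\Phi .$$

Integration by parts bounds the change of $Z$ on either part of the sweep by

$$2\sup\|Y\|+\int\big(\|\dot Y\|+\|Y\|\,\|K\|\big)\,\mathrm dt. \tag{10}$$

On the first part, $H$ depends smoothly on $(t/t_0,d,\lambda)$ in the compact set $[0,1]\times[0,\Delta]\times[\lambda_1,\lambda_2]$, where its spectrum is simple. Hence (10) is at most $C/(\Delta t_0)\le C(dT_s)^{-3/4}$.

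On the second part, $H=d(S_z^2+vS_x)$ with $v=\lambda u_x/d$. This commutes with $X$, so $K$ couples only levels of the same $X$-parity. Within each parity sector, the spectrum is simple also at $v=0$, and so is that of $S_x$, which governs $v=\infty$.

Consequently $O(v)$ is analytic on $[0,\infty]$, with $1/v$ as the coordinate at infinity. The gaps within a sector are at least $c\,d(1+v)$. Write $K=\dot v\,k(v)$ and $Y=(\dot v/d)\,\eta(v)$. Then

$$\|k\|\le C(1+v)^{-2},\qquad\|\eta\|\le C(1+v)^{-3},\qquad\|\eta'\|\le C(1+v)^{-4}.$$

The schedule (3) gives $\dot u_x=-4u_x^{5/4}T_s^{-3/4}$, so

$$Y=-4\lambda^{-1/4}(dT_s)^{-3/4}\,v^{5/4}\eta(v).$$

The function $v^{5/4}\eta$ is bounded and has an integrable derivative, and $k$ is integrable. As $v$ is monotone in time, (10) is again at most $C(dT_s)^{-3/4}$.

Let $W$ be the value of $O$ at $v=0$. Its columns are parity eigenstates of $S_z^2$, in order of increasing $|m|$. Their order and signs are constant by continuity in $(d,\lambda)$. The sweep ends at $v=\lambda/(dT_s)$, where

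$$\|O-W\|\le\min\{2,\,C/(dT_s)\}\le C(dT_s)^{-3/4}.$$

This proves the bound for $N$, with $\Lambda=\Phi(T_s)$. Doubling the speed halves the phases and doubles (10), which proves the bound for $N_h$.

For $S=1$, the signs in (5) follow by letting $d\to0$. The first part then carries $|m\rangle$ to $e^{-i\pi S_y/2}|m\rangle$. The second part fixes $|A\rangle$ and turns $(|B\rangle\pm|0\rangle)/\sqrt2$ into $|B\rangle$ and $-|0\rangle$, respectively. ∎

**Proof of Theorem 1.** By (2), it suffices to treat $d>0$. Call a matrix, possibly depending on $(d,\lambda)$, *attainable* if it is the ideal propagator, up to phase, of one sequence of sweeps and phase jumps. The number of sweeps must be bounded in terms of $S$ alone.

It is enough to show that every $G\in SU(n)$ is attainable. If at most $L$ sweeps are needed, take $T_s=T/L$ and apply Lemma 1. When $T<L/\Omega$, the claimed bound is trivial for large $C$.

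*Step 1: operations within pairs.* For $m>0$, call $\mathrm{span}\{|m\rangle,|{-m}\rangle\}$ a pair, and let $\sigma_{x,y,z}$ be its Pauli matrices. Let $\mathcal K$ be the product of the groups $SU(2)$ of all pairs, acting trivially on $|0\rangle$ if that level exists.

On pair $m$ we have $S_z=m\sigma_z$. By Lemma 1, $WS_zW^T=c_m\pm\sigma_x/2$ there, with $2c_m$ an integer, because each pair comes from two consecutive levels. The numbers $(2m)^2$ are distinct and nonzero. Polynomials in $(\mathrm{ad}\,S_z)^2$, applied to $WS_zW^T$, therefore isolate $\sigma_x$ on each pair. It follows that $R(\varphi)$ and $WR(\varphi)W^T$ generate a compact connected group containing $\mathcal K$.

If finitely many one-parameter subgroups generate a compact connected Lie group, each element is a product of a bounded number of their members.[14] So every element of $\mathcal K$ is a bounded product of these two kinds of rotation.

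Next, $NR(\varphi)N^T\simeq WR(\varphi)W^T\,\mathcal E_0$, where $\mathcal E_0=W\Lambda^2W^T\simeq NN^T$. On each pair, $\mathcal E_0$ has the form $e^{i\alpha+i\beta\sigma_x}$. Define

$$\mathcal E_{k+1}=\mathcal E_k\,R(\pi/2^k)\,\mathcal E_k\,R(-\pi/2^k),\qquad 0\le k\le\log_2 2S.$$

Suppose that $2m$ is $2^l$ times an odd number. On pair $m$, $R(\pi/2^k)$ equals $\pm1$ for $k<l$ and reverses $\sigma_x$ for $k=l$. Thus $\mathcal E_{l+1}$ and all later terms are scalar on that pair.

The last term, $\mathcal E$, is therefore diagonal and commutes with $\mathcal K$ and with both kinds of rotation. Replacing its leftmost factor $NN^T$ by $NR(\varphi)N^T$ shows that $WR(\varphi)W^T\mathcal E$ is attainable. Hence every element of $\mathcal K$ is attainable up to a diagonal factor.

*Step 2: a connected graph.* Choose a real element $K_0\in\mathcal K$ that maps $(|m\rangle\pm|{-m}\rangle)/\sqrt2$ to multiples of $|{\pm m}\rangle$. Then $P=K_0W$ is a signed permutation matrix. Label the levels by $j=m+S$. The permutation $\sigma$ underlying $P$ sends $j$ to one of $S\pm\mu_j$.

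Let $\Gamma$ be the graph whose edges are the images of the pairs $\{j,2S-j\}$ under all powers of $\sigma$. We claim that $\Gamma$ is connected.

Call $(j,j+1)$ a cut if its two levels lie in different components. Since $\sigma$ preserves $\Gamma$, the levels $S-\mu_j$ and $S-\mu_{j+1}$ then also lie in different components. This forces $\mu_{j+1}=\mu_j+1$, so these levels form a cut with both labels at most $S$. Distinct cuts give distinct cuts in this way. By counting, all cuts have both labels at most $S$.

But the reflection $j\mapsto2S-j$ preserves each component, so it would turn such a cut into one with a label above $S$. Hence there are no cuts, and $\Gamma$ is connected.

*Step 3: cancelling the phases.* Consider the attainable matrices that are a fixed permutation times a diagonal matrix. Their permutations are closed under products and so form a group. By Step 1, this group contains the transposition of each pair. It also contains $\sigma$, obtained by following $N$ with the sequence for $K_0$.

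The group therefore contains the transposition of every edge of $\Gamma$. By Step 2 it is the full symmetric group. Let $Q$ be such a matrix whose permutation is an $n$-cycle. Then $(\Lambda Q)^n$ is scalar. Since $N_h^TN_h\simeq\Lambda$, the matrix $\Lambda^{-1}\simeq Q(\Lambda Q)^{n-1}$ is attainable. So are $W\simeq N\Lambda^{-1}$ and $W^T\simeq\Lambda^{-1}N^T$.

*Step 4: all gates.* By Steps 1 and 3, every element of $\mathcal K$ is now attainable with no diagonal factor, and so is $P$. As $P$ has finite order, conjugation by its powers gives the full $SU(2)$ on every edge of $\Gamma$. Givens elimination along a spanning tree, removing one leaf at a time, writes any $G\in SU(n)$ as a product of at most $n(n-1)/2$ such operations. ∎

**The powder pattern.** For $d_2<d<d_1$, the classical line shape is[15]

$$\rho(d)=\frac{\mathbf K(k)}{\pi\sqrt{(d-d_3)(d_1-d_2)}},\qquad 1-k^2=\frac{(d-d_2)(d_1-d_3)}{(d-d_3)(d_1-d_2)}, \tag{11}$$

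where $\mathbf K$ is the complete elliptic integral of the first kind. The case $d<d_2$ follows from $\mathbf D\to-\mathbf D$.

Tracelessness gives $d_1,-d_3\ge\Delta/2$ and $|d_2|\le\Delta/2$. For $|d|\le\Delta/4$, every difference in (11) except $d-d_2$ thus lies between $\Delta/4$ and $2\Delta$. Also $\mathbf K=\frac12\ln\frac1{1-k^2}+O(1)$ and $\mathbf K\ge\pi/2$. Hence $\rho(d)\asymp\Delta^{-1}\ln(e\Delta/|d-d_2|)$, where $\asymp$ means equality within absolute constant factors.

Let $q(r)$ be the fraction of molecules with $|d|\le r$. Integrating, separately for $|d_2|\ge2r$ and $|d_2|<2r$, gives

$$q(r)\asymp\frac r\Delta\ln\frac{e\Delta}{|d_2|+r},\qquad0<r\le\Delta/4. \tag{12}$$

When $d_2=0$, equation (11) gives $\rho(d)=\ln(\Delta/|d|)/(2\pi\Delta)+O(1/\Delta)$ on the whole support.

**Proof of Theorem 2.** For gates and states alike, $\sqrt{1-F}$ is a metric, and it is at most the operator-norm error minimized over the global phase.

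By (12) and $q\le1$, we have $q(a/T)\le CaM(T)$ for all $a\ge1$. Splitting the powder into dyadic ranges of $|d|T$ and using Theorem 1,

$$\varepsilon\le q(1/T)+C\sum_{k\ge0}2^{-3k/2}\,q(2^{k+1}/T)\le C\,M(T).$$

For the lower bound, note that under any control $U(0)$ is a spin rotation. Since $\|S_z^2-S^2/2\|\le S^2/2$, Duhamel's formula places $U(d)$ within $S^2|d|T/2$ of $U(0)$, up to phase. Rotations commute with $\Theta$, so $h$ is the same for both signs of $d$.

By the triangle inequality, $1-F\ge h^2/4$ whenever $|d|\le h/(S^2T)$. By (12), these molecules form a fraction at least $c\,hM(T)$. ∎

**Proof of Theorem 3.** *Lower bound in (8).* For any control, put $y(d)=\langle0|U(\bar d)^\dagger S_zU(d)|0\rangle$. Grönwall's inequality shows that this entire function satisfies $|y(d)|\le e^{T|\mathrm{Im}\,d|}$. It is real on the real line, and odd by (2). The final population of $|+\rangle$ is at most $(1+y)/2$, which gives the inequality.

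*Upper bound in (8).* Take an admissible $y$, an integer $L$, and $\tau=T/L$. With $s(x)=(\sin\pi x/\pi x)^2$, form Levitan's periodization

$$y_L(d)=\sum_{k\in\mathbb Z}s\Big(\frac{d\tau}{2\pi}+k\Big)\,y\Big(d+\frac{2\pi k}\tau\Big).$$

Because $\sum_ks(x+k)=1$, the function $y_L$ is odd, is bounded by 1, and tends to $y$ uniformly on $[-\Delta,\Delta]$ as $L\to\infty$. The product $s(d\tau/2\pi)y(d)$ is integrable and has type at most $(L+1)\tau$. By the Paley–Wiener theorem and Poisson summation, $y_L$ is a trigonometric polynomial of degree at most $L$ in $d\tau$.

The Fejér–Riesz theorem gives a polynomial $g$ of degree at most $L$ with $|g(z)|^2=(1+y_L)/2$ at $z=e^{-id\tau}$. Write $g=(p_1-ip_2)/\sqrt2$, where $p_1$ and $p_2$ have real coefficients. Since $y_L$ is odd,

$$|p_1(z)|^2+|p_2(z)|^2=|g(z)|^2+|g(\bar z)|^2=1\qquad(|z|=1). \tag{13}$$

In the basis $e_1=|0\rangle$, $e_2=-i|B\rangle$, a hard pulse about $x$ is an arbitrary real rotation. A delay $\tau$ multiplies $e_2$ by $z$. The Shinnar–Le Roux recursion[16] now produces the state $p_1e_1+p_2e_2$, as follows.

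If the degree is positive, (13) makes the leading and constant coefficient vectors of $(p_1,p_2)$ orthogonal. Rotate them onto $e_2$ and $e_1$, respectively, and divide the second component by $z$. This lowers the degree and preserves (13). At degree zero a real unit vector remains, which is a rotation of $e_1$. Reversing the steps prepares the state with at most $L$ delays.

Its overlap with $(e_1+ie_2)/\sqrt2$, the eigenstate $S_x=1$, is $g$. A final $\pi/2$ pulse about $y$ turns that eigenstate into $|+\rangle$, so the fidelity is $(1+y_L)/2$. This proves (8).

*The extremal profile.* Put $x=dT/2$, so that admissible functions have type at most 2. Define

$$y_*(x)=\frac{2x}\pi\int_0^\infty\frac{1-J_0(x)^2/I_0(t)^2}{x^2+t^2}\,\mathrm dt .$$

The function $y_*/x$ is a one-sided approximation to $1/|x|$ of the kind developed by Carneiro and Littmann.[17] We verify the properties needed.

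Since $J_0(\pm it)=I_0(t)$, the integrand is entire in $x$. The bound $|J_0(x)|\le e^{|\mathrm{Im}\,x|}$ and the maximum principle show that $y_*$ has type at most 2. For $x>0$,

$$1-y_*(x)=\frac2\pi\,xJ_0(x)^2\int_0^\infty\frac{\mathrm dt}{(x^2+t^2)I_0(t)^2}. \tag{14}$$

As $|J_0|\le1\le I_0$ and $xJ_0(x)^2$ is bounded, we get $0\le1-y_*\le\min(1,C/x^2)$. Thus $y_*$ is admissible, and it equals 1 at the positive zeros $j_k$ of $J_0$.

The identity $\int_0^\infty xJ_0(x)^2(x^2+t^2)^{-1}\mathrm dx=I_0(t)K_0(t)$ and the Wronskian relation $(K_0/I_0)'=-1/(tI_0^2)$ give

$$\int_0^\infty(1-y_*)\,\mathrm dx=\frac2\pi\int_0^\infty\frac{K_0(t)}{I_0(t)}\,\mathrm dt=\kappa .$$

To prove optimality we use the following quadrature formula.[18] If $f$ is even and entire of type at most 2, and $xf(x)$ is integrable, then

$$\int_0^\infty xf(x)\,\mathrm dx=\sum_k\frac{2f(j_k)}{J_1(j_k)^2}.$$

Let $y$ be admissible with $1-y$ integrable on $(0,\infty)$, and take $f=(y_*-y)/x$. Every $f(j_k)$ is nonnegative, so $\int_0^\infty(1-y)\,\mathrm dx\ge\kappa$.

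*Asymptotics.* In the variable $x$, equation (8) reads

$$\frac{T\varepsilon_+}{2\rho_0}=\inf_y\int_0^\infty(1-y)\,w_T\,\mathrm dx,\qquad w_T(x)=\frac{\rho(2x/T)+\rho(-2x/T)}{2\rho_0},$$

and $w_T(x)\to1$ for every $x>0$. Admissible functions obey $|y(x)|\le e^{2|\mathrm{Im}\,x|}$, so any sequence of them has a subsequence converging locally uniformly to an admissible function. Fatou's lemma then shows that the lower limit is at least $\kappa$.

For the upper limit take $y=y_*$. If $d_2\ne0$, dominated convergence applies on $|d|\le|d_2|/2$, and the remaining molecules contribute $O(T^{-2})$ to $\varepsilon_+$ by (14). If $d_2=0$, then $w_T\le C(1+|\ln x|)$ for large $T$, and dominated convergence applies directly. This proves (9). ∎

**Keywords:** molecular qudit • zero-field splitting • powder • adiabatic passage • ensemble control
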